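\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frk}{\mathfrak k}
\newcommand{\TG}{\textbf{TG}}
\newcommand{\LCG}{\textbf{LCLG}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pos}{pos}

\title{Epimorphisms without dense range\\ between infinite-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Fr\'echet--Lie group $G$ with a countable non-dense subgroup whose inclusion is an epimorphism in the category of all Hausdorff topological groups. We show that such a group $G$ cannot be regular. In the category of locally convex Lie groups, we extend the theorem of Pestov and Uspenskij on stabilizers in diffeomorphism groups from points to nowhere dense closed sets, and we find epimorphisms without dense range between connected Banach--Lie groups. All the cases left open in the table of Pestov and Uspenskij are settled.
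\end{abstract}

\section{Introduction}

An \emph{epimorphism} is a morphism $i$ that can be cancelled on the right: $f_1i=f_2i$ implies $f_1=f_2$. We consider the category \TG\ of Hausdorff topological groups and the category \LCG\ of Lie groups modelled on complete locally convex spaces \cite{M,Ne}. In both, a morphism with dense range is an epimorphism.

Hofmann asked whether the converse holds in \TG. Uspenskij \cite{U} showed that it fails for point stabilizers in homeomorphism groups of compact connected manifolds; see also \cite{Me,Pe}. The main theorem of Pestov and Uspenskij \cite{PU} is the smooth analogue: the inclusion of a point stabilizer in $\Diff X$, for $X$ compact and connected, is an epimorphism in \LCG. They also proved that this inclusion is not an epimorphism in \TG, and that epimorphisms in \TG\ into a Banach--Lie group have dense range. They asked whether a morphism of Fr\'echet--Lie groups, or of any locally convex Lie groups, can be an epimorphism in \TG\ without having dense range. Our main result is that it can.

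\begin{theorem}\label{t:main}
There exist a Lie group $G$, diffeomorphic to a separable Fr\'echet space, and a countable subgroup $H$, contained in a connected proper closed subgroup of $G$, such that the inclusion $H\to G$ is an epimorphism in \TG.
\end{theorem}

With the discrete topology, $H$ is a Lie group of dimension zero. Thus $H\to G$ is a morphism of Fr\'echet--Lie groups. No such example exists among regular Lie groups:

\begin{theorem}\label{t:reg}
If $G$ is a regular Lie group, every epimorphism $H\to G$ in \TG\ has dense range.
\end{theorem}

In particular, the Fr\'echet--Lie group of Theorem~\ref{t:main} is not regular. Non-regular Lie groups with complete model spaces were found recently by Han and Saluta \cite{HS}; their model spaces are not metrizable.

Within \LCG\ we strengthen the theorem of \cite{PU} in two ways. First, the subgroup can be made much smaller. The result of \cite{PU} is the case in which $A$ is a point and $H$ is its full stabilizer.

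\begin{theorem}\label{t:diff}
Let $X$ be a closed connected manifold of positive dimension, $A\subset X$ a closed set, and $G$ an open subgroup of $\Diff X$. Let $H\subset G$ be a subgroup that fixes $A$ pointwise and contains the flows of all vector fields supported in $X\setminus A$. Give $H$ any Lie group structure making the inclusion smooth. Then $H\to G$ is an epimorphism in \LCG\ if and only if $A$ is nowhere dense and $H$ meets every component of $G$.
\end{theorem}

Second, Fr\'echet spaces can be replaced by Banach spaces. This answers two more questions from \cite{PU}.

\begin{theorem}\label{t:ban}
There is a connected separable Banach--Lie group with a connected proper closed Banach--Lie subgroup whose inclusion is an epimorphism in \LCG.
\end{theorem}

Section~\ref{s:crit} contains the criteria we use. Theorem~\ref{t:main} is outlined in Section~\ref{s:idea} and proved in Section~\ref{s:det}. The other theorems are proved in Sections~\ref{s:reg}--\ref{s:ban}, independently of that construction. Section~\ref{s:fd} treats the remaining finite dimensional case of the table in \cite{PU}. We end with a summary and two questions.

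\section{Criteria for epimorphisms}\label{s:crit}

A \emph{$G$-group} is a Hausdorff topological group $F$ with a jointly continuous action of $G$ by automorphisms. In \LCG\ we require a Lie group and a smooth action. By \cite[Section~2]{PU}, in either category \emph{a morphism $i\colon H\to G$ is an epimorphism if and only if every $i(H)$-fixed element of every $G$-group is $G$-fixed}. If an element $\xi\in F$ violates this condition, the embedding $G\to F\rtimes G$ and its conjugate by $\xi$ are distinct and agree on $i(H)$.

The next lemma extends the argument for homeomorphism groups in \cite{Me} and \cite[Section~2, Remark~1]{PU}. For a $G$-group $F$ and $W\subset G$, let $\mathcal T_W$ be the closure of the set of all $(w,w',w'')\in F^3$ such that $(gw)(g'w')(g''w'')=1$ for some $g,g',g''\in W$. It is invariant under cyclic permutations.

\begin{lemma}\label{l:three}
Let $D\ge1$, and let $Z_0,\dots,Z_D\subset F\times F$ satisfy the following.
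\begin{enumerate}
\item[(a)] For any finite sets $Z_0'\subset Z_0$ and $Z_1'\subset Z_1$ there are $g_0,g_1,g_2\in W$ with $g_1a=g_2b$ for $(a,b)\in Z_0'$ and $g_2a=g_0b$ for $(a,b)\in Z_1'$.
\item[(b)] If $n\ge2$ and $(a,b)\in Z_n$, there is $z\in F$ with $(z,a)\in\overline{Z_{n-1}}$ and $(b,z)\in\overline{Z_{n-2}}$.
\end{enumerate}
Then $(1,a^{-1},b)\in\mathcal T_W$ for all $(a,b)\in Z_D$.
\end{lemma}

\begin{proof}
Let $\Lambda_n$ be the closure of the subgroup $\langle Z_n\rangle$ of $F\times F$. It suffices to show, for $1\le n\le D$, that
\begin{equation}\label{e:three}
(a^{-1},\,ba'^{-1},\,b')\in\mathcal T_W\quad\text{whenever }(a,b)\in\Lambda_{n-1},\ (a',b')\in\Lambda_n.
\end{equation}
As $\mathcal T_W$ is closed, we may assume that the pairs lie in $\langle Z_{n-1}\rangle$ and $\langle Z_n\rangle$. For $n=1$, condition (a) gives $g_1(a^{-1})\,g_2(ba'^{-1})\,g_0(b')=1$ for suitable $g_c\in W$.

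For $n\ge2$, condition (b) gives $z$ with $(z,a')\in\Lambda_{n-1}$ and $(b',z)\in\Lambda_{n-2}$. Apply the inductive hypothesis to $(b'^{-1},z^{-1})\in\Lambda_{n-2}$ and $(az^{-1},ba'^{-1})\in\Lambda_{n-1}$. We get $(b',a^{-1},ba'^{-1})\in\mathcal T_W$, and a cyclic permutation gives \eqref{e:three}.
\end{proof}

In \LCG\ one can also differentiate. Let $f_1,f_2\colon G\to K$ be morphisms with derivatives $\phi_1,\phi_2\colon\frg\to\frk$, and put $\Delta=\phi_1-\phi_2$. Then
\begin{equation}\label{e:delta}
\Delta[x,y]=[\Delta x,\phi_1y]+[\phi_2x,\Delta y].
\end{equation}
If $\Delta=0$, then $f_1=f_2$ on the identity component $G^\circ$ \cite[Lemma~7.1]{M}.

\section{Idea of the construction}\label{s:idea}

The group $G$ will be a completion of an increasing union of finite dimensional unipotent groups. We label the edges of a countable graph $\Gamma=\bigcup_j\Gamma_j$ by elements of $G$, and let $H$ be the group of labels of loops. The piece $\Gamma_j$ encodes the hypotheses of Lemma~\ref{l:three} for the $j$-th basic neighbourhood of $1$ and the $j$-th term of a dense sequence. This makes $H\to G$ an epimorphism.

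The difficulty is to keep $H$ from being dense. The graph is built in rounds. A loop that crosses $\Gamma_j$ must, in some round, cross many separate unfinished parts of $\Gamma_j$; this resembles the pebbling lower bound for trees \cite{PH}. A coordinate of the label records these crossings as a sum of many independent vectors. We then need the single vectors to be small in $G$, while every such long sum lies outside a fixed neighbourhood of $1$. A convex neighbourhood cannot do this directly. Lemma~\ref{l:sep} achieves it by a nonlinear embedding into a larger group.

\section{Details of the construction}\label{s:det}

\subsection{Towers}

In this section a \emph{module} over a unipotent real algebraic group is a finite dimensional polynomial representation. Consider groups $P_0=\{1\}$, $P_t=M_t\rtimes P_{t-1}$, where $(M_t,\pi_t)$ is a $P_{t-1}$-module. They are all unipotent. Identify $P_t$ with the vector space $M_1\times\dots\times M_t$. The identity element is then the zero vector, and
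\begin{equation}\label{e:law}
xy=x+\pi(x)y,\qquad x^{-1}=-\pi(x)^{-1}x,
\end{equation}
where $(\pi(x)y)_s=\pi_s(x_1,\dots,x_{s-1})y_s$. For $s\le t$ the group $P_s$ is both a subgroup and a quotient of $P_t$. Functions and representations of $P_s$ are pulled back to $P_t$ without change of notation. Splitting the coordinates at $s$, we have $x=x_{>s}+x_{\le s}=x_{>s}\,x_{\le s}$.

A \emph{tower} is a finite or infinite sequence of such groups, with the following data on each \emph{floor} $t\ge1$: a compact set $C_t\subset P_{t-1}$, and compact absolutely convex neighbourhoods $Q_{t,i}$ $(i\ge0)$ of zero in $M_t$. Put $B_i(P_t)=\prod_{s\le t}Q_{s,i}$; we write $B_i$ when the group is clear. Let $\mathcal A_{t,i}$ consist of the operators
\[
2\cdot\mathrm{id},\qquad \pi_t(x)^{\pm1}\ \ (x\in B_i(P_{t-1})\cup C_t),\qquad d\pi_t(x)\ \ (x\in B_i(P_{t-1})),
\]
where $d\pi_t$ is the derivative at the identity. We require
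\begin{equation}\label{e:tower}
\mathcal A_{t,i}\,Q_{t,i}\subset Q_{t,i-1}\qquad(i\ge1).
\end{equation}

Any module can be added as a new floor, with $C_t$ and one set $Q_{t,k}$ prescribed. For $i\le k$ we always take $Q_{t,i-1}$ to be the absolutely convex hull of $\mathcal A_{t,i}Q_{t,i}$. For $i>k$ we choose $Q_{t,i}$ successively to be sufficiently small balls.

For an infinite tower, let $q_{t,i}$ be the norm with unit ball $Q_{t,i}$, and put
\[
G=\Big\{x\in\prod_tM_t:\ \lim_{t}q_{t,i}(x_t)=0\text{ for all }i\Big\},\qquad p_i(x)=\sup_tq_{t,i}(x_t).
\]
This is a separable Fr\'echet space in which $\bigcup P_t$ is dense. The unit balls $B_i$ of the norms $p_i$ form a base at zero.

\begin{lemma}\label{l:lie}
Suppose that every compact subset of every $P_s$ lies in $C_t$ for all large $t$. Then \eqref{e:law} makes $G$ a Lie group.
\end{lemma}

\begin{proof}
It suffices to show that $(x,y)\mapsto\pi(x)^{\pm1}y$ are smooth maps $G\times G\to G$. Fix $x\in G$ and $i\ge2$, and choose $s$ with $p_i(x_{>s})<1$. For $x'$ near $x$, we have $x'_{>s}\in B_i$, and $x'_{\le s}$ stays in a compact subset of $P_s$. Two applications of \eqref{e:tower} give
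\[
q_{t,i-2}\big(\pi_t(x')^{\pm1}y_t\big)\le q_{t,i}(y_t)\qquad(t\ge t_0),
\]
with $t_0$ independent of $x'$ and $y$. Each coordinate is continuous, so both maps take values in $G$ and are continuous. By \eqref{e:tower}, the bilinear map $\omega(x,y)=(d\pi_t(x)y_t)_t$ from $G\times G$ to $G$ is also continuous.

Since $x+h=x\cdot(\pi(x)^{-1}h)$, the derivatives of the two maps with respect to $x$ in the direction $h$ are, coordinatewise,
\[
\pi(x)\,\omega\big(\pi(x)^{-1}h,\,y\big)\qquad\text{and}\qquad-\omega\big(\pi(x)^{-1}h,\,\pi(x)^{-1}y\big).
\]
These expressions are continuous with values in $G$, so integration along segments shows that they are the derivatives in $G$. Both maps are linear in $y$, hence $C^1$. The same formulas show that if both are $C^m$, then both are $C^{m+1}$.
\end{proof}

\subsection{Excluding long sums}

\begin{lemma}\label{l:sep}
For every $k\ge1$ there is an integer $N(k)$ with the following property. Let $L$ be the top group of a finite tower, $C\subset L$ a compact set, $R$ an $L$-module, and $S\subset R$ a finite set. Let $\Omega\subset R$ be an open set containing $0$ and all sums of at most $N(k)$ vectors from $\pm LS$. Then one can add finitely many floors, all with $C_t=C$ and the first with module $R$, so that the projection of the new top group onto $R\rtimes L$ has a polynomial homomorphic section $\iota$ satisfying
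\[
\iota|_L=\mathrm{id},\qquad\iota(S)\subset B_k,\qquad\iota^{-1}(B_0)\subset\Omega\times L.
\]
\end{lemma}

\begin{proof}
Put $n_0=1$, $n_{i+1}=(2n_i+1)(2n_i+2k+2)$ and $N(k)=n_{k+1}$. Choose a compact set $K=K^{-1}\subset L$ containing $C\cup B_0(L)$. At each stage we shall have a top group $L'$ and a section $\iota$ with $\iota|_L=\mathrm{id}$ and $\iota(S)\subset B_k$. In $L'$ put
\[
K_i=K\cup B_i\cup B_i^{-1}\quad(0\le i\le k),\qquad K_{k+1}=K\cup\iota(\pm S).
\]
These sets are compact and symmetric, and decrease with $i$. They project into $K$, so $L\cap K_0^m\subset K^m$ for all $m$. Adding one floor at a time, we arrange
\begin{equation}\label{e:ind}
\iota^{-1}(K_i^{n_i})\subset\Omega\times L
\end{equation}
for $i=k+1,k,\dots,0$ in turn. The case $i=0$ proves the lemma. For $i=k+1$, add the floor $R$ with $Q_{t,k}\supset S$ and take $\iota=\mathrm{id}$.

Suppose that \eqref{e:ind} holds for $i+1$, and write $n=n_i$. Identify $Y=L'/L$ with the vector space of the new coordinates, with origin $o$. By \eqref{e:law}, $L'$ acts on $Y$ affinely. Let $\mathcal E$ be the space of compactly supported distributions on $Y$ that annihilate the constants, with the weak$^*$ topology. Its closed bounded subsets are compact, and the action of $L'$ is jointly continuous on them. The map
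\[
b\colon L'\to\mathcal E,\qquad b(x)=\delta_{xo}-\delta_o,
\]
vanishes on $L$ and satisfies $b(xy)=b(x)+xb(y)$.

Define sets of operators $\mathcal A_l$ on $\mathcal E$ as for a new floor with $C_t=C$. Let $T_k$ be the closed absolutely convex hull of $b(\iota S)$, and $T_{l-1}$ that of $\mathcal A_lT_l$. These sets are compact. The Lie algebra acts by differential operators, which do not enlarge supports. Hence the members of $T_i$ are supported in $Zo$, where $Z=K_{i+1}^{k+1}$. Consider the compact sets
\[
X=K_0^n\cap\iota\big((R\setminus\Omega)\times L\big),\qquad
\Sigma=\Big\{\sum_{\nu=1}^ny_\nu\mu_\nu:\ y_\nu\in K_0^n,\ \mu_\nu\in T_i\Big\}.
\]

\emph{We claim that $b(X)\cap\Sigma=\emptyset$.} Suppose that $x\in X$ and $b(x)=\sum y_\nu\mu_\nu$. If $xo=o$, then $x\in K^n$, contrary to the inductive hypothesis. Otherwise $o$ and $xo$ are joined by a chain of consecutively intersecting sets $y_\nu Zo$. Indeed, if there were no such chain, some smooth function would be constant near each of these compact sets and would separate $o$ from $xo$. It would be annihilated by every $y_\nu\mu_\nu$ but not by $b(x)$.

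After renumbering, there are thus $m\le n$ and $z_\nu,z'_\nu\in Z$ with
\[
o=y_1z_1o,\qquad y_\nu z'_\nu o=y_{\nu+1}z_{\nu+1}o\quad(\nu<m),\qquad y_mz'_mo=xo.
\]
The elements $h_0=y_1z_1$, $h_\nu=(y_\nu z_\nu')^{-1}y_{\nu+1}z_{\nu+1}$ and $h_m=(y_mz_m')^{-1}x$ lie in $L$, hence in $K^{2n+2k+2}$. Therefore
\[
x=h_0\,z_1^{-1}z_1'\,h_1\cdots z_m^{-1}z_m'\,h_m\in K_{i+1}^{n_{i+1}}.
\]
This again contradicts the inductive hypothesis, and the claim follows.

Polynomials are dense in $C^\infty(Y)$. By compactness, $b(X)$ and $\Sigma$ remain disjoint after restriction to the polynomials of some bounded degree. Let $M$ be the image of $\mathcal E$ under this restriction. It is an $L'$-module, and we now regard $b$ and $T_l$ as lying in $M$. Add $M$ as a floor, with $Q_{t,k}$ the closed $\e$-neighbourhood of $T_k$. As $\e\to0$, the set $Q_{t,i}$ tends to $T_i$ in the Hausdorff metric. So, for small $\e$, the set $b(X)$ contains no sum $\sum_{\nu=1}^ny_\nu\mu_\nu$ with $y_\nu\in K_0^n$ and $\mu_\nu\in Q_{t,i}$.

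The new section is $p\mapsto(b(\iota p),\iota p)\in M\rtimes L'$. It is the identity on $L$ and maps $S$ into $B_k$. If its value at $p$ is a product of $n$ elements of the new set $K_i$, then $\iota p\in K_0^n$ and $b(\iota p)$ is a sum of the above form. Hence $\iota p\notin X$, that is, $p\in\Omega\times L$.
\end{proof}

\subsection{The graph}

Let $\ell_0=\ell_1=1$ and $\ell_n=\ell_{n-1}+\ell_{n-2}$. For each $j\ge1$ choose a multiple $D_j$ of $3$ with $\ell_{D_j}>(2D_j+3)^{2N(j)}+1$. By counting, there is an integer $a_j$, $1\le a_j<\ell_{D_j}$, which is not a sum of at most $2N(j)$ terms from $\{\pm\ell_0,\dots,\pm\ell_{D_j}\}$.

For each $j$ take a rooted tree, whose nodes we call \emph{links}. The root $\rho_j$ has \emph{rank} $D_j$. A link of rank $n\ge2$ has countably infinitely many children of rank $n-1$, and as many of rank $n-2$. Links of rank $0$ or $1$ are \emph{leaves}. Give each link $e$ a \emph{date} $r(e)$. Roots have date $0$. The other links have distinct integer dates, greater than $j$ in the $j$-th tree, and each child has a later date than its parent.

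The graph $\Gamma_j$ has vertices $e^c$, where $e$ is a link of the $j$-th tree and $c\in\Z/3$ is a \emph{colour}. A link of rank $n$ has two \emph{ends} $e^{n+1},e^{n+2}$ and, if $n\ge2$, a \emph{midpoint} $e^n$. There are three kinds of edges:
\begin{itemize}
\item a \emph{short} edge from $e^c$ to $e'^c$, for each child $e'$ of $e$ and each end $e'^c$ of $e'$;
\item a \emph{long} edge $(e,T)$ between the ends of $e$, for each leaf $e$ and each integer $T\ge r(e)$;
\item one \emph{closing} edge from $\rho_j^2$ to $\rho_j^1$.
\end{itemize}
By induction on the rank, $\Gamma_j$ is connected even without its closing edge. Form $\Gamma$ by identifying all the vertices $\rho_j^1$ to a base point $*$, and write $\Gamma_{\le r}=\Gamma_1\cup\dots\cup\Gamma_r$. All loops are based at $*$.

We give the vertices of $\Gamma_j$ integer \emph{positions}. Put $\pos\rho_j^1=0$ and $\pos\rho_j^2=\ell_{D_j}$. Short edges preserve position. The midpoint of a link $e$ of rank $n$ lies between its ends, at distance $\ell_{n-1}$ from $e^{n+1}$ and $\ell_{n-2}$ from $e^{n+2}$. If the ends of $e$ have positions $a<b$, put $I(e)=\{a+1,\dots,b\}$. This interval has $\ell_n$ elements, and any two such intervals are nested or disjoint. Long edges join consecutive positions.

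Let $f$ be a function from $\{1,\dots,\ell_{D_j}\}$ to a normed space. Call $f$ \emph{sparse} if it is a sum of at most $2N(j)$ functions of the form $v\mathbf 1_{I(e)}$. List the numbers $|f(p)|$ in non-increasing order. Let $\psi_j^+(f)$ be the $a_j$-th and $\psi_j(f)$ the $(a_j+1)$-st. Both are continuous in $f$.

\begin{lemma}\label{l:count}
If $f$ is sparse, then $\psi_j^+(f)=\psi_j(f)$. If $f$ and $f'$ differ at no more than one point, then $\psi_j(f)\le\psi_j^+(f')$.
\end{lemma}

\begin{proof}
If $\psi_j^+(f)>\psi_j(f)$, the set $\{p:|f(p)|>\psi_j(f)\}$ has exactly $a_j$ elements. Suppose that $f$ is sparse, with a family $\mathcal I$ of at most $2N(j)$ intervals. Then this set is a disjoint union of pieces, each obtained from some $I\in\mathcal I$ by removing its maximal proper subintervals in $\mathcal I$. So $a_j=\sum_{I\in\mathcal I}\sigma_I|I|$ with $\sigma_I\in\{0,\pm1\}$, contrary to the choice of $a_j$. The second assertion is clear.
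\end{proof}

\subsection{The group and the labels}

We build an infinite tower in rounds $r=1,2,\dots$. Let $L_r$ be its top group after round $r$, with $L_0=\{1\}$. Every module is given a Euclidean norm. All floors of round $r$ have $C_t$ equal to the closed Euclidean ball of radius $r$ in $L_{r-1}$, so Lemma~\ref{l:lie} will apply. We shall also produce elements
\[
d_j\in L_j,\qquad u_e\in B_{r(e)}(L_{r(e)})\ \ (e\text{ not a root}),\qquad g_{j,c}^T\in B_j(L_T)\ \ (T\ge j).
\]
Here $u_e$ projects to $1$ in $L_{r(e)-1}$, $g_{j,c}^j=1$, and $g_{j,c}^{T+1}$ projects to $g_{j,c}^T$ in $L_T$.

Label the closing edge of $\Gamma_j$ by $d_j$. Label both short edges from a link to its child $e'$ by $u_{e'}$. Label the long edge $(e,T)$ of $\Gamma_j$, traversed from $e^c$ to $e^{c'}$, by $(g_{j,c}^T)^{-1}g_{j,c'}^T$. Reversing an edge inverts its label, and the label $\bar w$ of a path $w$ is the product of its labels from left to right. The projections to $L_r$ of all labels in $\Gamma_{\le r}$ depend only on the first $r$ rounds. The short and long edges of $\Gamma_j$ have trivial labels in $L_j$.

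Round $j$ also produces an $L_j$-module $V_j$, a vector $v_j\in V_j$ and a number $\e_j>0$. We put $\beta_j=d_jv_j-v_j$. Round $r$ has three steps.

\medskip\noindent\emph{Step 1.}
Add a floor with the trivial module $\R\theta_r$. In this round, let $\chi$ be the sum of the coordinates along $\theta_1,\dots,\theta_r$. It is a homomorphism to $\R$. If a link $e'$ has date $r$ and parent $e$, put $u_{e'}=(r-r(e))\theta_r$. Choose $d_r'\in L_{r-1}$ and put $d_r=d_r'-\chi(d_r')\theta_r$, so that $\chi(d_r)=0$. Take $Q_{t,r}$ on this floor to contain $r\theta_r$ and $\chi(d_r')\theta_r$.

By the usual bookkeeping, let each member of a countable dense subset of each $L_s$ occur infinitely often as $d_r'$. Since $d_r-d_r'\in B_r$, every element of $G$ will be the limit of a subsequence of $(d_r)$.

\medskip\noindent\emph{Step 2.}
Do the following for $j=1,\dots,r-1$ in turn. Let $L$ be the current top group. Let $\mathcal P$ be the space of polynomials on $\R$ of degree at most $r+N(j)$, and let $L$ act on $\mathcal P^*$ by $x\delta_s=\delta_{s+\chi(x)}$. Let $\R^3$ be a trivial module with basis $(\mathbf e_c)_{c\in\Z/3}$. Put
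\[
R=V_j\otimes\mathcal P^*\otimes\R^3,\qquad\gamma_c=\beta_j\otimes\delta_0\otimes\mathbf e_c,\qquad S=\{\gamma_0,\gamma_1,\gamma_2\}.
\]
Let $R_0$ be the subspace of vectors
\[
z=\sum_{e,c}\lambda_{e,c}\otimes\delta_{r(e)}\otimes\mathbf e_c,\qquad\lambda_{e,c}\in V_j,\quad\sum_c\lambda_{e,c}=0,
\]
where $e$ runs over the links of the $j$-th tree with $r(e)\le r$. For such $z$ and $1\le p\le\ell_{D_j}$ put
\[
f_{j,r}(z)(p)=\sum_{e\text{ not a leaf}}\ \ \sum_{c:\ \pos e^c\ge p}\lambda_{e,c},
\]
and extend $f_{j,r}$ linearly to $R$. Define the open set
\[
\Omega=R\setminus\big\{z\in R_0:\ \psi_j^+(f_{j,r}(z))\ge\psi_j(f_{j,r}(z))+2^{-r}\e_j\big\}.
\]

Suppose that $z\in R_0$ is a sum of at most $N(j)$ vectors from $\pm LS$. Evaluations at any $r+N(j)+1$ distinct points are independent in $\mathcal P^*$, so at most $N(j)$ links have a nonzero coefficient $\lambda_{e,c}$. Each non-leaf among them contributes to $f_{j,r}(z)$ a function that is constant on each of the two intervals of its children and zero elsewhere. Thus $f_{j,r}(z)$ is sparse, and $z\in\Omega$ by Lemma~\ref{l:count}.

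We can therefore apply Lemma~\ref{l:sep} with $k=j$. Put
\[
g_{j,c}^r=\iota(\gamma_c)\,g_{j,c}^{r-1}=\iota(\gamma_c)+g_{j,c}^{r-1}\in B_j.
\]
We regard $f_{j,r}$ as a function on the group, through the $R$-coordinate.

\medskip\noindent\emph{Step 3.}
The top group is now $L_r$. Let $J_r\subset L_r$ be the Zariski closure of the group of projected labels of loops in $\Gamma_{\le r-1}$; in particular $J_1=\{1\}$. By Chevalley's theorem \cite[Theorem~5.1]{Bo}, $J_r$ is the stabilizer of a line $\R v_r$ in some $L_r$-module $V_r$. Being unipotent, it is the stabilizer of $v_r$. Let $f_{r,r}(x)$ be the constant function on $\{1,\dots,\ell_{D_r}\}$ with value $xv_r-v_r$. To choose $\e_r$ we need the following.

\begin{lemma}\label{l:key}
For $j<r$ and $x\in J_r\cap B_0$,
\begin{equation}\label{e:key}
\psi_j(f_{j,r-1}(x))<\psi_j(f_{j,r}(x))+2^{-r}\e_j.
\end{equation}
\end{lemma}

\begin{proof}
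Let $j\le s\le r$, and let $w$ be a loop in $\Gamma_{\le s}$. Put
\[
\Phi_s(w)(p)=\sum\pm\,y\beta_j.
\]
The sum is over all passages of $w$ between positions $p-1$ and $p$ along long edges $(e,T)$ of $\Gamma_j$ with $r(e)>s$. The sign is $+$ when the position increases, and $y$ is the label of the part of $w$ preceding the passage. We show that
\begin{equation}\label{e:flow}
f_{j,s}(\bar w)=\Phi_s(w).
\end{equation}

For $s=j$, both sides are crossed homomorphisms on the fundamental group of $\Gamma_{\le j}$. Both vanish on loops in $\Gamma_{\le j-1}$. Both equal the constant $\beta_j$ on a loop in $\Gamma_j$ that uses the closing edge only as its last step. Loops of these two kinds generate the group.

Let $s>j$, and use the notation of Step~2 for $j$ in round $s$. Project the labels to the top group obtained there from Lemma~\ref{l:sep}. All of them lie in $L$, except those of the long edges $(e,T)$ of $\Gamma_j$ with $T\ge s$. The elements $g_c=g_{j,c}^{s-1}$ act trivially on $R$, so such an edge from $e^c$ to $e^{c'}$ has label $\iota(\gamma_{c'}-\gamma_c,\,g_c^{-1}g_{c'})$. Hence $\bar w$ projects into the image of $\iota$, and its $R$-coordinate is the sum, over the passages along these edges, of
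\begin{equation}\label{e:term}
y\beta_j\otimes\delta_{\chi(y)}\otimes(\mathbf e_{c'}-\mathbf e_c).
\end{equation}
Let $\hat e$ be the last link with date at most $s$ on the branch from the root to $e$. The homomorphism $\chi$ vanishes on the labels of long and closing edges. By the definition of the short labels, $\chi(y)=r(\hat e)$ in \eqref{e:term}. Thus $\bar w$ projects into $\iota(R_0\times L)$.

Leaves with $r(e)\le s$ contribute to neither side of \eqref{e:flow}. Every other passage occurs during a visit to the subgraph formed by some child $e'$ of $\hat e$, with $r(e')>s$, and by its descendants. This subgraph is attached to the rest of $\Gamma$ only by two short edges. So the visit begins at some $\hat e^{\,c}$ and ends at some $\hat e^{\,c'}$. The vector $y\beta_j$ is constant during the visit. Short edges preserve colour, so the terms \eqref{e:term} of the visit add up to $y\beta_j\otimes\delta_{r(\hat e)}\otimes(\mathbf e_{c'}-\mathbf e_c)$. The visit therefore contributes
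\[
y\beta_j\big(\mathbf 1[\pos\hat e^{\,c'}\ge p]-\mathbf 1[\pos\hat e^{\,c}\ge p]\big)
\]
to $f_{j,s}(\bar w)(p)$. This is also its contribution to $\Phi_s(w)(p)$, which proves \eqref{e:flow}.

At most one leaf has date $r$. So there is a point $p_0$ such that, for every label $x$ of a loop in $\Gamma_{\le r-1}$, the functions $f_{j,r-1}(x)$ and $f_{j,r}(x)$ agree outside $p_0$. Also $x$ projects into the set $\iota(R_0\times L)$ of round $r$. Both conditions are polynomial, so they hold for all $x\in J_r$. If moreover $x\in B_0$, then its $R$-coordinate lies in $R_0\cap\Omega$. By Lemma~\ref{l:count} and the definition of $\Omega$,
\[
\psi_j(f_{j,r-1}(x))\le\psi_j^+(f_{j,r}(x))<\psi_j(f_{j,r}(x))+2^{-r}\e_j.\qedhere
\]
\end{proof}

The points of $B_0(L_r)$ that violate \eqref{e:key} for some $j<r$ form a compact set disjoint from $J_r$. So we can choose $\e_r>0$ such that
\begin{equation}\label{e:eps}
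\text{\eqref{e:key} holds for all $j<r$ whenever $x\in B_0$ and $|xv_r-v_r|\le\e_r$.}
\end{equation}
For $r=1$, choose $\e_1<|xv_1-v_1|$ for some interior point $x\ne1$ of $B_0(L_1)$. This completes round $r$.

\subsection{Proof of Theorem~\ref{t:main}}

Let $G$ be the Lie group of the tower, and $H$ the countable group of labels of loops in $\Gamma$. Put
\[
H_n=\{x\in L_n:\ xv_r=v_r\text{ for all }r>n\}.
\]
These are algebraic subgroups of unipotent groups, so they are connected. They increase with $n$, and their union $H'$ contains $H$.

\emph{The connected group $H'$ is not dense.} Let $x\in H_n\cap B_0$. We show by descending induction that $|xv_j-v_j|\le\e_j$ for all $j$. This is trivial for $j>n$. If it holds for all indices greater than $j$, then \eqref{e:eps} gives, for every $r>j$,
\[
|xv_j-v_j|=\psi_j(f_{j,j}(x))\le\psi_j(f_{j,r}(x))+\e_j.
\]
For large $r$ we have $f_{j,r}(x)=0$, since $x$ has only finitely many nonzero coordinates. This completes the induction. Thus $H'$ misses the nonempty open set $\{x:p_0(x)<1,\ |xv_1-v_1|>\e_1\}$.

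\emph{The inclusion $H\to G$ is an epimorphism in \TG.} Let $\xi$ be an $H$-fixed element of a $G$-group $F$. For a vertex $z$ put $\xi(z)=\bar w^{-1}\xi$, where $w$ is any path from $*$ to $z$. This is well defined, and $\xi(z)=g\,\xi(z')$ for every edge from $z$ to $z'$ with label $g$.

Fix $j$. Let $Z_n$ consist of the pairs $(\xi(e^{n+1}),\xi(e^{n+2}))$, where $e$ has rank $n$ in the $j$-th tree. Condition (a) of Lemma~\ref{l:three} holds with $W=B_j$ and $g_c=g_{j,c}^T$ for large $T$. Condition (b) holds with $z=\xi(e^n)$, because $e$ has infinitely many children $e'$ of each of the two ranks, and $u_{e'}\to1$ along them. The root gives $(\xi,d_j\xi)\in Z_{D_j}$. Hence
\[
(1,\xi^{-1},d_j\xi)\in\mathcal T_{B_j}\qquad\text{for all }j.
\]

Suppose that $d\xi\ne\xi$ for some $d\in G$. By joint continuity there are an index $i$ and an open neighbourhood of $(1,\xi^{-1},d\xi)$ on which $(gw)(g'w')(g''w'')\ne1$ for all $g,g',g''\in B_i$. This neighbourhood misses $\mathcal T_{B_j}$ for $j\ge i$. That is impossible, as a subsequence of $(d_j)$ tends to $d$. So $\xi$ is $G$-fixed, and the criterion of Section~\ref{s:crit} applies.\qed

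\section{The case of regular Lie groups}\label{s:reg}

A Lie group $G$ is \emph{regular} \cite{M} if every $\gamma\in C^\infty([0,1],\frg)$ is the left logarithmic derivative of a smooth path starting at $1$, and the endpoint depends smoothly on $\gamma$. We shall use only continuity at $\gamma=0$. As in \cite{Me,PU}, we put a topology on the finitely supported measures on $G/H$. Estimate \eqref{e:hold} below is a H\"older version of the local $\mu$-convexity of Gl\"ockner and Hanusch \cite{Gl,Ha}.

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Let $H\subset G$ be a non-dense subgroup. Choose $a\in G$ and a neighbourhood $O$ of $1$ with $O\cap aH=\emptyset$. Use a chart to identify a neighbourhood of $1$ with a convex neighbourhood of $0$ in $\frg$.

We use the following standard estimate twice. Let $\Psi(t,x)$ be smooth, with $\Psi(t,0)=0$, and let $p$ be a continuous seminorm. For any compact set of parameters there is a continuous seminorm $q$ such that $p(\Psi(t,x))\le q(x)$ whenever $q(x)\le1$ and $t$ is near that set. This follows from $\Psi(t,x)=\int_0^1d_2\Psi(t,sx)x\,ds$ and the continuity of $d_2\Psi$.

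By regularity there are $m$ and $p$ such that a path from $1$ ends in $O$ if its logarithmic derivative satisfies $p(\gamma^{(s)}(t))\le1$ for all $t$ and all $s\le m$. Fix a smooth $\sigma\colon\R\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Let $\gamma_x$ be the logarithmic derivative of $t\mapsto\sigma(t)x$. Choose $q$, with unit ball in the chart, such that $p(\gamma_x^{(s)}(t))\le q(x)$ for $q(x)\le1$, $t\in[0,1]$ and $s\le m$. With $\alpha=1/(m+1)$, we have
\begin{equation}\label{e:hold}
q(x_1)^\alpha+\dots+q(x_n)^\alpha<1\ \Longrightarrow\ x_1\cdots x_n\in O.
\end{equation}
Indeed, choose $l_i>q(x_i)^\alpha$ with sum $1$, and concatenate left translates of the paths $\sigma(t)x_i$, spending time $l_i$ on the $i$-th. On that piece $p(\gamma^{(s)})\le l_i^{-s-1}q(x_i)\le1$.

Let $|g|\in[0,\infty]$ be the infimum of $\sum q(x_i)^\alpha$ over all factorizations $g=x_1\cdots x_n$ with $q(x_i)\le1$. Put $f(gH)=\min(1,\inf_{h\in H}|gh|)$. Then $f(H)=0$, $f(aH)=1$ by \eqref{e:hold}, and $f(gz)\le f(z)+|g|$. The standard estimate gives a neighbourhood $W$ of $1$ and a seminorm $q'$ with $q(wxw^{-1})\le q'(x)$ for $w\in W$ and $q'(x)\le1$. Hence
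\begin{equation}\label{e:equi}
\sup_{w\in W,\ z\in G/H}|f(wxz)-f(wz)|\to0\qquad\text{as }x\to1.
\end{equation}

Choose neighbourhoods $U_1,U_2,\dots$ of $1$ with $U_1\cdots U_n\subset W$ for all $n$. On the finitely supported real measures on $G/H$ consider the seminorms
\[
\|\mu\|_{n,g}=\sup\{|\langle f,wg\mu\rangle|:\ w\in U_1\cdots U_n\}\qquad(n\ge1,\ g\in G).
\]
Orbit maps are continuous by \eqref{e:equi}. For $g'$ in the neighbourhood $g^{-1}U_{n+1}gg_0$ of $g_0$ we have $\|g'\mu\|_{n,g}\le\|\mu\|_{n+1,gg_0}$. So the action is jointly continuous, and the Hausdorff quotient is a $G$-group. The class of $\delta_H$ is $H$-fixed, while $\|a\delta_H-\delta_H\|_{1,1}\ge1$. Thus $H\to G$ is not an epimorphism.
\end{proof}

\section{The case of diffeomorphism groups}\label{s:diff}

We keep the notation of Theorem~\ref{t:diff}. The vector fields supported in $X\setminus A$ form an ideal $\fra$ in the Lie algebra $\frg$ of all vector fields.

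\begin{lemma}\label{l:dist}
Suppose that $A$ is nowhere dense. Let $f\colon G\to K$ be a morphism of Lie groups with derivative $\phi$. If $v\in\frk$ commutes with $\phi(\fra)$, then it commutes with $\phi(\frg)$.
\end{lemma}

\begin{proof}
Identify a coordinate neighbourhood in $X$ with $\R^n$. Choose a smooth family $g_t\in G$, $t\in\R^n$, $|t|<1$, with $g_0=1$ and $g_t(x)=x+t$ for $|x|\le2$. Fix a coordinate field $\partial_l$ and a continuous functional $\lambda$ on $\frk$. For test functions $u$ supported in the unit ball put
\[
T_t(u)=\lambda\big([\phi(u\partial_l),\Ad(f(g_t))v]\big).
\]
By partitions of unity and the Hahn--Banach theorem, it suffices to show that $T_0=0$.

The hypothesis gives $T_t(u)=0$ whenever $(\operatorname{supp}u-t)\cap A=\emptyset$. Since the bracket is jointly continuous, there are an integer $k$ and a continuous seminorm $p$ with $|\lambda([\phi(u\partial_l),y])|\le\|u\|_{C^k}\,p(y)$. Hence $|\partial_t^\alpha T_t(u)|\le C_\alpha\|u\|_{C^k}$, locally uniformly in $t$, with $k$ independent of $\alpha$.

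Fix test functions $u,\rho$ supported in the open unit ball. The distribution
\[
S(\zeta)=\int\rho(t)\,T_t\big(u\,\zeta(\cdot-t)\big)\,dt
\]
has compact support contained in $A$. Its Fourier transform at $\omega$ is
\[
\int e^{i\omega\cdot t}\rho(t)\,T_t(u\,e^{-i\omega\cdot x})\,dt.
\]
Integration by parts in $t$ shows that this is $O(|\omega|^{k-m})$ for every $m$. So $S$ is a smooth function supported in a nowhere dense set, and $S=0$. Taking $\zeta=1$ gives $\int\rho(t)T_t(u)\,dt=0$ for all $\rho$, whence $T_0(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:diff}]
Suppose that both conditions hold, and that $f_1,f_2\colon G\to K$ agree on $H$. Then $\Delta$ vanishes on the ideal $\fra$. By \eqref{e:delta}, $\Delta(\frg)$ commutes with $\phi_1(\fra)=\phi_2(\fra)$. By Lemma~\ref{l:dist} it commutes with $\phi_1(\frg)$ and $\phi_2(\frg)$, so \eqref{e:delta} shows that $\Delta$ vanishes on $[\frg,\frg]$. But $[\frg,\frg]=\frg$, by partitions of unity and the identity
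\[
2u\partial_l=[u\partial_l,\kappa x_l\partial_l]+[\kappa\partial_l,x_lu\partial_l],
\]
where the cutoff $\kappa$ equals $1$ near the support of $u$. Thus $f_1=f_2$ on $G^\circ H=G$.

Conversely, if $A$ has interior points, a nonconstant smooth function supported in $A$ is an $H$-fixed element of the Lie $G$-group $C^\infty(X)$ that is not $G$-fixed. If $G^\circ H\ne G$, use instead the discrete $G$-group $\Z[G/G^\circ H]$.
\end{proof}

\section{The case of Banach--Lie groups}\label{s:ban}

Let $E$ be a real Banach space and $Y$ a closed subspace whose annihilator $Y^\perp$ is not complemented in $E^*$. If $E$ is reflexive, this just means that $Y$ is not complemented. Every Banach space not isomorphic to a Hilbert space has an uncomplemented closed subspace \cite{LT}, so we can take $E=\ell^4$.

Let $\frg$ be the norm closure of the finite rank operators on $E$, and $\frh=\{x\in\frg:xY\subset Y\}$. Let $G$ be the identity component of the group of invertible operators in $1+\frg$, and $H$ the identity component of $\{g\in G:gY=Y\}$. Then $H$ is a proper closed Banach--Lie subgroup of $G$, with Lie algebra $\frh$. For $E=\ell^4$ the group $G$ is separable.

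\begin{proof}[Proof of Theorem~\ref{t:ban}]
Let $f_1,f_2\colon G\to K$ agree on $H$, so that $\Delta(\frh)=0$. Write $e\otimes\xi$ for the operator $v\mapsto\xi(v)e$. It lies in $\frh$ if $e\in Y$ or $\xi\in Y^\perp$. If $\Delta\ne0$, there are $e\in E$, $\eta\in E^*$ and a continuous functional $\lambda$ with $\lambda(\Delta(e\otimes\eta))=1$. Define a bounded operator $P$ on $E^*$ by
\[
(P\xi)(v)=\lambda\big([\Delta(e\otimes\xi),\phi_1(v\otimes\eta)]\big).
\]
It vanishes on $Y^\perp$. For $y\in Y$, formula \eqref{e:delta} gives
\[
[\Delta(e\otimes\xi),\phi_1(y\otimes\eta)]=\Delta\big(\xi(y)\,e\otimes\eta-\eta(e)\,y\otimes\xi\big)=\xi(y)\,\Delta(e\otimes\eta).
\]
Hence $\xi-P\xi\in Y^\perp$ for all $\xi$, and $1-P$ is a bounded projection onto $Y^\perp$. This contradiction shows that $\Delta=0$, so $f_1=f_2$.
\end{proof}

\section{The case of finite dimensional Lie groups}\label{s:fd}

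The following was proved in \cite[Section~5]{PU} under a countability assumption, which we remove.

\begin{theorem}\label{t:fd}
A morphism $H\to G$ of finite dimensional Lie groups that is an epimorphism in the category of regular Fr\'echet--Lie groups has dense range.
\end{theorem}

\begin{proof}
Let $S$ be the closure of the range. Semidirect products of regular Fr\'echet--Lie groups are regular \cite[38.6]{KM}. So in a regular Fr\'echet--Lie $G$-group every $S$-fixed element is $G$-fixed. Applying this to $\Z[G/G^\circ S]$ gives $G=G^\circ S$.

The automorphisms of $G^\circ$ that preserve $S\cap G^\circ$ form a second countable Lie group $A$. The group $G^\circ\rtimes A$ acts smoothly on $G/S=G^\circ/(S\cap G^\circ)$; let $L$ be its quotient by the kernel of the action. Each element of $S$ acts on $G/S$ as the corresponding conjugation in $A$ does. Hence the action of $G$ defines a smooth homomorphism $G\to L$.

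Since $L$ is second countable, $C^\infty(L)$ is a Fr\'echet space, on which $G$ acts smoothly by right translations. Take a smooth function on $G/S$ whose maximum is attained only at the base point. Its pullback to $L$ has stabilizer exactly $S$ in $G$. So $S=G$.
\end{proof}

\section{Open questions}

The table shows whether a morphism between groups of a given row, which is an epimorphism in the category of a given column, must have dense range. It covers all five undecided entries in \cite[Section~7]{PU}. We have split the Fr\'echet--Lie row, because its answer in \TG\ depends on regularity.

\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
 & regular Fr\'echet--Lie & \LCG & \TG\\
\hline\hline
finite dimensional & yes (Thm.~\ref{t:fd}) & yes \cite{PU} & yes \cite{PU}\\
Banach--Lie & no (Thm.~\ref{t:ban}) & no (Thm.~\ref{t:ban}) & yes \cite{PU}\\
regular Fr\'echet--Lie & no \cite{PU} & no \cite{PU} & yes (Thm.~\ref{t:reg})\\
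Fr\'echet--Lie & & no \cite{PU} & no (Thm.~\ref{t:main})\\
locally convex Lie & & no \cite{PU} & no (Thm.~\ref{t:main})\\
\hline
\end{tabular}
\end{center}

Our constructions leave two refinements undecided. Can the subgroup in Theorem~\ref{t:main} be replaced by a proper closed subgroup that is a Lie group in the induced topology? Can the subgroup in Theorem~\ref{t:ban} be chosen with a complemented Lie algebra?

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Gl} H. Gl\"ockner, \emph{Regularity properties of infinite-dimensional Lie groups, and semiregularity}, arXiv:1208.0715.

\bibitem{HS} Z. Han, F. Saluta, \emph{Completeness of the model space does not force regularity for infinite-dimensional Lie groups}, arXiv:2607.28557.

\bibitem{Ha} M. Hanusch, \emph{Regularity of Lie groups}, arXiv:1711.03508.

\bibitem{KM} A. Kriegl, P.W. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

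\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \emph{On the complemented subspaces problem}, Israel J. Math. \textbf{9} (1971), 263--269.

\bibitem{Me} M.G. Megrelishvili, \emph{Free topological $G$-groups}, New Zealand J. Math. \textbf{25} (1996), 59--72.

\bibitem{M} J. Milnor, \emph{Remarks on infinite-dimensional Lie groups}, in: Relativit\'e, groupes et topologie II, North-Holland, 1984, 1007--1057.

\bibitem{Ne} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. \textbf{1} (2006), 291--468.

\bibitem{PH} M.S. Paterson, C.E. Hewitt, \emph{Comparative schematology}, in: Record of the Project MAC Conference on Concurrent Systems and Parallel Computation, ACM, 1970, 119--127.

\bibitem{Pe} V. Pestov, \emph{Epimorphisms of Hausdorff groups by way of topological dynamics}, New Zealand J. Math. \textbf{26} (1997), 257--262.

\bibitem{PU} V.G. Pestov, V.V. Uspenskij, \emph{On epimorphisms in some categories of infinite-dimensional Lie groups}, J. Lie Theory \textbf{31} (2021), 871--884; arXiv:2102.07276.

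\bibitem{U} V. Uspenskij, \emph{The epimorphism problem for Hausdorff topological groups}, Topology Appl. \textbf{57} (1994), 287--294.

\end{thebibliography}
\end{document}
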